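\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bn}{\hat B_n^{(1)}}
\newcommand{\An}{\hat A_{2n}^{(2)}}
\newcommand{\low}[1]{(\deg\le #1)}

\begin{document}

\title[Isotropic curve flows and dual numbers]
{Isotropic curve flows on $\R^{n+1,n}$ and moving frames over the dual numbers}
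\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $n\ge1$ and put $N=2n+1$. We write $\R^{n+1,n}$ for $\R^N$ with the form
\[
\li v,w\ri=v^tC_nw,\qquad C_n=\sum_{i=1}^{N}(-1)^{n+i-1}e_{i,N+1-i}.
\]
Its isometry group is $O(n+1,n)$, its standard basis is $e_1,\dots,e_N$, and
$\cn_n^+$ denotes the strictly upper triangular part of the Lie algebra $o(n+1,n)$.

Terng and Wu \cite{TW} studied the space $\cm_{n+1,n}$ of smooth curves
$\g:\R\to\R^{n+1,n}$ for which $\g,\g',\dots,\g^{(2n)}$ are linearly independent and
\begin{equation}\label{iso}
\li\g^{(i)},\g^{(j)}\ri=0\quad(0\le i,j<n),\qquad \li\g^{(n)},\g^{(n)}\ri=1.
\end{equation}
Here and below, primes and superscripts in parentheses denote derivatives in $x$.
Consider the following elements and subspace of $o(n+1,n)$:
\[
b=\sum_{i=1}^{2n}e_{i+1,i},\qquad
\beta_i=e_{n+1-i,n+i}+e_{n+2-i,n+1+i},\qquad
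V_n=\bigoplus_{i=1}^n\R\beta_i.
\]
Each $\g\in\cm_{n+1,n}$ is the first column of exactly one map $g:\R\to O(n+1,n)$
with $g^{-1}g_x=b+u$ and $u=\sum_i u_i\beta_i\in V_n$. These are the
\emph{isotropic moving frame} $g$ and the \emph{isotropic curvature} $u=\Psi(\g)$.

The $\Bn$-KdV and $\An$-KdV hierarchies of Drinfeld and Sokolov \cite{DS} are
evolution equations for such $u$. Let $J=b+\la E$, where $E=\frac12\beta_n$ in
type B and $E=e_{1N}$ in type A. Let $P(u,\la)$ be the Laurent series in $\la^{-1}$
that is conjugate to $J$, has leading term $J$, and commutes with $\p_x+J+u$
(see section~\ref{sec:kdv}). For $j\ge1$, let $X_j(u)$ be the coefficient of $\la^0$
in $P^{2j-1}$. In \cite{TW} it is denoted by $P_{2j-1,0}(u)$ in type B and by
$S_{2j-1,0}(u)$ in type A. The $(2j-1)$-th KdV flow and the $(2j-1)$-th curve flow
of either type are
\begin{align}
u_t&=[\p_x+b+u,\ X_j(u)-\eta_j(u)],\label{kdv}\\
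\g_t&=gX_j(u)e_1,\label{flow}
\end{align}
where $\eta_j(u)$ is the unique $\cn_n^+$-valued differential polynomial for which
the right side of \eqref{kdv} lies in $V_n$.

We give a short, self-contained proof of the main theorem of \cite{TW}, which is
result (a) of its introduction (Proposition 5.1, Theorem 5.4 and Corollary 5.5 there).
For all $n$ and $j$, and in both types, it says the following.
\begin{enumerate}
\item[(a)] Equation \eqref{flow} is an \emph{isotropic curve flow}: $X_j(u)$ is a
differential polynomial in $u$, and $gX_j(u)e_1$ is tangent to $\cm_{n+1,n}$.
\item[(b)] The map $\Psi$ sends solutions of \eqref{flow} to solutions of \eqref{kdv}.
Each solution of \eqref{kdv} comes from exactly one $O(n+1,n)$-orbit of solutions
of \eqref{flow}, found by solving a linear system.
\item[(c)] With $h=2n$ in type B and $h=2n+1$ in type A, the third flow is
\begin{equation}\label{third}
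\g_t=\g'''-\frac6h\,u_1\g'+\Bigl(\frac{6n}{h}-3\Bigr)u_1'\g .
\end{equation}
\end{enumerate}
The existence and uniqueness of $g$, $P$ and $\eta_j$ are proved along the way.
The applications to Hamiltonian structures and B\"acklund transformations
in \cite{TW} are not treated here.

Once $P$ is given, the argument in \cite{TW} rests on three separate constructions.
The first is a recursion for the frame (Theorem 2.3). The second solves
$[\p_x+b+u,C]\in V_n$ degree by degree, using the rank of $\operatorname{ad}b$ on each
graded piece of $o(n+1,n)$, and then changes variables to recover $C$ from its first
column (Theorem 3.2 and Corollary 3.7). The third is the Drinfeld--Sokolov gauge
normal form, which supplies $\eta_j$ (Proposition 4.3 and Corollary 4.5).
The sequel \cite{TWB} sets up the $\Bn$-KdV flows with the same tools.

We show that the second and third constructions can be dropped. The frame recursion
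divides only by $2$, so it works over the dual numbers $\DD=\R[\e]/(\e^2)$. We apply it
to the first column of $g(\I+\e X_j)$. The existence of a frame along this curve
produces $\eta_j$, and its uniqueness forces $g^{-1}g_t=X_j-\eta_j$ for every solution
of \eqref{flow}.

The ingredients are known. The frame recursion and the zero curvature argument in
section~\ref{sec:flows} are those of \cite{TW}. Lemma~\ref{lem:cyc} is the cyclic
vector argument that relates matrix and scalar Lax operators in \cite{DS} and in
the theory of opers \cite{BD}. The construction of $P$ is the dressing method of
\cite{DS}, and dual numbers are the usual algebraic model for tangent vectors.
For central affine curves, where the frame is the Wronskian matrix and can be
differentiated in $t$ directly, the relation to KdV type flows is due to Pinkall
\cite{P} in the plane, Calini, Ivey and Mar\'{\i} Beffa \cite{CIM} in space, and
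Terng and Wu \cite{TWA} in all dimensions.

The sections are arranged as follows. Frames over $\R$ and $\DD$ are constructed in
section~\ref{sec:frames} and applied to tangent vectors in section~\ref{sec:tangent}.
Section~\ref{sec:kdv} recalls the two hierarchies. Results (a)--(c) are proved in
section~\ref{sec:flows}.

\section{Moving frames over the real and dual numbers}\label{sec:frames}

In this section, $K$ is either $\R$ or $\DD$. We extend $\li\,,\ri$ bilinearly to
$K^N$, write $O(K)$ for its isometry group, and let $\cm(K)$ be the set of smooth maps
$\g:\R\to K^N$ satisfying \eqref{iso}.

\begin{thm}\label{thm:frame}
For each $\g\in\cm(K)$ there is exactly one smooth $g:\R\to O(K)$ such that
$ge_1=\g$ and $u=g^{-1}g_x-b$ has values in $V_n\otimes K$. Its first $n+1$ columns are
$\g,\dots,\g^{(n)}$, and the entries of $g$ and $u$ are differential polynomials in $\g$.
\end{thm}

\begin{proof}
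Put $a_k=u_{k-n}$ for $n<k<N$ and $a_k=0$ otherwise. Vectors with an index outside
$1,\dots,N$ are read as zero. We have to find $g=(p_1,\dots,p_N)$ with $p_1=\g$,
$\li p_i,p_l\ri=\li e_i,e_l\ri$, and
\begin{equation}\label{col}
p_k'=p_{k+1}+a_kp_{N-k}+a_{k-1}p_{N+2-k},\qquad 1\le k\le N.
\end{equation}
The first $n$ equations say that $p_k=\g^{(k-1)}$ for $k\le n+1$. These vectors have
the required products, by \eqref{iso} and the derivatives of the equations
$\li\g^{(n-1)},\g^{(i)}\ri=0$, $i<n$.

Let $n<k\le N$. Suppose that $p_1,\dots,p_k$ and $a_1,\dots,a_{k-1}$ have been
determined, with the required products and with the first $k-1$ equations
\eqref{col} satisfied. Set
\[
w=p_k'-a_{k-1}p_{N+2-k},\qquad A=b+\sum_{i<k-n}u_i\beta_i .
\]
Since $A$ is skew for $\li\,,\ri$, we have for $i<k$
\[
\li p_k',p_i\ri=-\li p_k,p_i'\ri=-\li e_k,Ae_i\ri=\li Ae_k,e_i\ri .
\]
For $i=k$ the first and last terms are both zero. As $Ae_k=e_{k+1}+a_{k-1}e_{N+2-k}$,
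it follows that
\begin{equation}\label{w}
\li w,p_i\ri=\li e_{k+1},e_i\ri,\qquad 1\le i\le k.
\end{equation}

If $k<N$, then \eqref{col} requires $p_{k+1}=w-a_kp_{N-k}$. The vector $p_{N-k}$ is
orthogonal to all of $p_1,\dots,p_k$, itself included. So by \eqref{w}, $p_{k+1}$ has the
required products with $p_1,\dots,p_k$ for every $a_k$, and
\[
\li p_{k+1},p_{k+1}\ri=\li w,w\ri-2(-1)^{n+k}a_k .
\]
This has the required value $0$ exactly when $a_k=\frac12(-1)^{n+k}\li w,w\ri$.

If $k=N$, then $g^tC_ng=C_n$, so $g$ is invertible. Now \eqref{w} gives $w=0$, which is
the last equation in \eqref{col}.
\end{proof}

We call $g$ the \emph{frame of} $\g$. The first step of the recursion gives
\begin{equation}\label{u1}
u_1=-\tfrac12\li\g^{(n+1)},\g^{(n+1)}\ri .
\end{equation}

\begin{lem}\label{lem:cyc}
Let $f:\R\to O(K)$ be smooth, with $f^{-1}f_x-b$ upper triangular. Then $\g=fe_1$ lies in
$\cm(K)$, and $\g,\dots,\g^{(2n)}$ is a basis of $K^N$. If $g$ is the frame of $\g$, then
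$f^{-1}g$ is unitriangular, that is, upper triangular with ones on the diagonal.
\end{lem}

\begin{proof}
The columns of $f$ satisfy $f_k'\in f_{k+1}+\operatorname{span}(f_1,\dots,f_k)$. Hence
$(\g,\dots,\g^{(2n)})=fU$ with $U$ unitriangular. This implies \eqref{iso}, because
$f_1,\dots,f_n$ are orthogonal to $f_1,\dots,f_{n+1}$ and $\li f_{n+1},f_{n+1}\ri=1$.
The same reasoning applies to $g$, so $fU=g\tilde U$ with $\tilde U$ unitriangular.
\end{proof}

In particular $\cm(\R)=\cm_{n+1,n}$. Solving $g_x=g(b+u)$ with $g(0)=\I$ shows that every
$u\in C^\infty(\R,V_n)$ is the curvature of some curve.

\section{Tangent vectors of $\cm_{n+1,n}$ as curves over $\DD$}\label{sec:tangent}

In this section, we apply the two preceding results with $K=\DD$. As in \cite{TW}, a
vector field $\xi$ along $\g$ is \emph{tangent} to $\cm_{n+1,n}$ if it satisfies the
linearization of \eqref{iso}. This says exactly that $\g+\e\xi\in\cm(\DD)$. We abbreviate
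\[
\nabla_uY=[\p_x+b+u,Y]=Y_x+[b+u,Y].
\]

\begin{thm}\label{thm:key}
Let $\g\in\cm_{n+1,n}$ have frame $g$ and curvature $u$. Let $X:\R\to o(n+1,n)$ be
smooth, with $\nabla_uX$ upper triangular. Then:
\begin{enumerate}
\item[(i)] $gXe_1$ is tangent to $\cm_{n+1,n}$ at $\g$.
\item[(ii)] There is exactly one smooth $Q:\R\to o(n+1,n)$ with $Qe_1=Xe_1$ and
$\nabla_uQ\in V_n$. It is a differential polynomial in $u$ and $X$.
\item[(iii)] $\eta=X-Q$ has values in $\cn_n^+$, and it is the only such map with
$\nabla_u(X-\eta)\in V_n$.
\end{enumerate}
\end{thm}

\begin{proof}
The maps $\R\to O(\DD)$ that reduce to $g$ modulo $\e$ are the maps $g_Y=g(\I+\e Y)$ with
$Y:\R\to o(n+1,n)$. They satisfy
\begin{equation}\label{dual}
g_Ye_1=\g+\e\,gYe_1,\qquad g_Y^{-1}(g_Y)_x=b+u+\e\,\nabla_uY .
\end{equation}
So Lemma~\ref{lem:cyc} applies to $g_X$, and $\g+\e\,gXe_1\in\cm(\DD)$. This is (i).

The frame of this curve reduces modulo $\e$ to the frame of $\g$, so it has the form
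$g_Q$. By \eqref{dual}, the two conditions in (ii) say precisely that $g_Q$ is this frame.
Thus $Q$ exists and is unique by Theorem~\ref{thm:frame}. In the moving basis $g$ the form
is unchanged and $\p_x$ becomes $\p_x+b+u$. Hence the recursion of
Theorem~\ref{thm:frame} gives the columns of $\I+\e Q$ as differential polynomials in $u$
and $e_1+\e Xe_1$.

By Lemma~\ref{lem:cyc}, $g_X^{-1}g_Q=\I-\e\eta$ is unitriangular, so $\eta\in\cn_n^+$.
Every element of $\cn_n^+$ kills $e_1$, so the uniqueness of $\eta$ follows from (ii).
\end{proof}

\section{The Lax matrices of the $\Bn$-KdV and $\An$-KdV hierarchies}\label{sec:kdv}

In this section, we check that Theorem~\ref{thm:key} applies to $X_j(u)$. The material
is standard \cite{DS}. The series $P$ is part of the definition of the hierarchies, and
we include its construction for completeness. The two types are given by
\[
\text{B}:\ (E,h,s)=(\tfrac12\beta_n,\ 2n,\ 1),\qquad
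\text{A}:\ (E,h,s)=(e_{1N},\ 2n+1,\ -1).
\]
Let $F=\R((\la^{-1}))$, and let $\cg\subset gl(N,F)$ be the fixed Lie algebra of the
involution $\xi(\la)\mapsto-C_n\,\xi(s\la)^tC_n$. Its traceless part is $\Bn$ or $\An$.
The algebra $\cg$ contains $J=b+\la E$ and is closed under odd powers. The
$\la^0$-coefficients of its elements lie in $o(n+1,n)$.

The vector $e_1$ is cyclic for $J$, and $J^Ne_1=\la J^{N-h}e_1$. So the characteristic
polynomial of $J$ is $z^{N-h}(z^h-\la)$. Its roots are distinct, and
\begin{equation}\label{J}
J^{h+1}=\la J,\qquad \tr J^h=h\la .
\end{equation}
Give $\la^me_{ik}$ the degree $mh+i-k$. This grading is preserved by the involution,
$J$ has degree $1$, and $\beta_i$ has degree $1-2i$. We write $\low{d}$ for a sum of terms
of degree at most $d$.

\begin{prop}[\cite{DS}]\label{prop:P}
For $u\in C^\infty(\R,V_n)$ there is a unique $\cg$-valued $P=J+\low{0}$ that is conjugate
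to $J$ and satisfies $[\p_x+J+u,P]=0$. Its coefficients are differential polynomials in $u$.
\end{prop}

\begin{proof}
Since $J$ has distinct eigenvalues, $gl(N,F)$ is the direct sum of the kernel and the image
of $\operatorname{ad}J$. Taking homogeneous parts and averaging over the involution, we can
write each $R\in\cg$ of degree $d$ as
\begin{equation}\label{split}
R=\kappa+[J,y],\qquad [J,\kappa]=0,
\end{equation}
with $\kappa,y\in\cg$ of degrees $d,d-1$, chosen linearly in $R$. Start from $\p_x+J+u$.
For $d=-1,-2,\dots$ in turn, split the current term $R$ of degree $d$ in this way and
conjugate the operator by $e^y$. This replaces $R$ by $\kappa$ and otherwise changes only
terms of lower degree. The product $T$ of the factors $e^y$ converges degree by degree,
its coefficients are differential polynomials in $u$, and $T(\p_x+J+u)T^{-1}$ commutes
with $J$. Take $P=T^{-1}JT$.

Let $W$ be the top degree term of the difference of two solutions. The commutation relation
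gives $[J,W]=0$. Then $P^{h+1}=\la P$ gives $(h+1)J^hW=\la W$. Multiplying by $J$ and using
\eqref{J}, we get $JW=0$, and hence $W=0$.
\end{proof}

\begin{lem}\label{lem:X}
The $\la^0$-coefficient $X_j(u)$ of $P^{2j-1}$ lies in $o(n+1,n)$, and $\nabla_uX_j(u)$ is
upper triangular.
\end{lem}

\begin{proof}
The series $P^{2j-1}$ lies in $\cg$ and commutes with $\p_x+b+u+\la E$. So
$X_j\in o(n+1,n)$ and $\nabla_uX_j=ZE-EZ$, where $Z$ is the $\la^{-1}$-coefficient of
$P^{2j-1}$. In type A, $ZE$ is supported in the last column and $EZ$ in the first row.
In type B, the only possible entries below the diagonal are
$(ZE)_{N,N-1}=(EZ)_{21}=\frac12Z_{N1}$, and these vanish because $Z\in o(n+1,n)$.
\end{proof}

Let $Q_j(u)$ and $\eta_j(u)=X_j(u)-Q_j(u)$ be the differential polynomials that
Theorem~\ref{thm:key} assigns to $X_j(u)$. By part (iii) of that theorem, the KdV flow
\eqref{kdv} is well defined and reads
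\[
u_t=\nabla_uQ_j(u).
\]

\section{Isotropic curve flows of B-type and A-type}\label{sec:flows}

We now prove results (a)--(c). Solutions are smooth maps on $\R\times\mathcal I$, where
$\mathcal I$ is any time interval containing $0$.

\begin{thm}\label{thm:main}
For all $n,j\ge1$ and in both types, \eqref{flow} is an isotropic curve flow on
$\cm_{n+1,n}$. Moreover:
\begin{enumerate}
\item[(i)] The curvature of a solution of \eqref{flow} solves \eqref{kdv}.
\item[(ii)] If $u$ solves \eqref{kdv} and $c\in O(n+1,n)$, then the system
\begin{equation}\label{lin}
g_x=g(b+u),\qquad g_t=g\bigl(X_j(u)-\eta_j(u)\bigr)
\end{equation}
has a unique solution with $g(0,0)=c$. The curve $\g=ge_1$ solves \eqref{flow}, and has
frame $g$ and curvature $u$.
\item[(iii)] $\Psi$ induces a bijection from the $O(n+1,n)$-orbits of solutions of
\eqref{flow} to the solutions of \eqref{kdv}.
\end{enumerate}
\end{thm}

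\begin{proof}
The first assertion follows from Proposition~\ref{prop:P}, Lemma~\ref{lem:X} and
Theorem~\ref{thm:key}(i).

(i) By Theorem~\ref{thm:frame}, the frame $g$ of a solution $\g$ is smooth in $(x,t)$.
Put $Y=g^{-1}g_t\in o(n+1,n)$. Then $Ye_1=X_j(u)e_1$ by \eqref{flow}, and $g_{xt}=g_{tx}$
gives $\nabla_uY=u_t\in V_n$. By Theorem~\ref{thm:key}(ii), $Y=Q_j(u)$. So $g$ solves
\eqref{lin} and $u$ solves \eqref{kdv}.

(ii) The compatibility condition of \eqref{lin} is \eqref{kdv}, and the coefficients lie in
$o(n+1,n)$. So $g$ exists, is unique, and has values in $O(n+1,n)$. By
Lemma~\ref{lem:cyc}, $\g(\cdot,t)\in\cm_{n+1,n}$. The first equation says that $g$ is its
frame and $u$ its curvature. The first column of the second equation is \eqref{flow}.

(iii) The map is well defined by (i), since $c\g$ has frame $cg$, and it is onto by (ii).
The frames of two solutions with the same curvature both solve \eqref{lin}, so they differ
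by a constant left factor in $O(n+1,n)$.
\end{proof}

\begin{cor}\textup{\textbf{[Cauchy problem]}}
Let $\g_0\in\cm_{n+1,n}$ have frame $g_0$, and let $u$ solve \eqref{kdv} with
$u(\cdot,0)=\Psi(\g_0)$. The solution $\g$ in Theorem~\ref{thm:main}(ii) with $c=g_0(0)$
satisfies $\g(\cdot,0)=\g_0$. If $\g_0$ and $u$ have period $\ell$ in $x$, so does $\g$.
\end{cor}

\begin{proof}
The maps $g(\cdot,0)$ and $g_0$ solve the same initial value problem. In the periodic case
$g_0$ is periodic by Theorem~\ref{thm:frame}, so $g(x+\ell,t)$ and $g(x,t)$ are solutions
of \eqref{lin} that agree at $(0,0)$.
\end{proof}

It remains to verify the explicit formulas.

\begin{prop}
For $j=2$, equation \eqref{flow} is \eqref{third}. Thus the third flows of B-type and
A-type are, respectively,
\[
\g_t=\g'''-\frac3n u_1\g',\qquad
\g_t=\g'''-\frac{6}{2n+1}u_1\g'-\frac{3}{2n+1}u_1'\g .
\]
\end{prop}

\begin{proof}
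Split $u_1\beta_1=\kappa+[J,y]$ as in \eqref{split}. Since $\kappa$ commutes with $J$, it
is a polynomial in $J$ over $F$. It has degree $-1$, so $\kappa=r\la^{-1}J^{h-1}$ for a
function $r$. Multiplying the splitting by $J$ and taking traces gives $2u_1=hr$. By
construction $P=J+[J,y]+\low{-2}=J+u-\kappa+\low{-2}$. Therefore
\[
P^3=(J+u)^3-\frac6h u_1J+\low{0}.
\]
The $\la^0$-coefficient of the last term is upper triangular. Also
$g^{-1}\g'''=(\p_x+b+u)^3e_1$ differs from $(b+u)^3e_1$ by a multiple of $e_1$, because
$u'$ is strictly upper triangular. Hence, for some function $\rho$,
\[
\xi:=gX_2(u)e_1=\g'''-\frac6h u_1\g'+\rho\g .
\]
The product $\li\g^{(i)},\g^{(n)}\ri$ vanishes for $i<n$. Differentiating \eqref{iso} and
\eqref{u1} shows that it equals $1,0,2u_1,3u_1'$ for $i=n,\dots,n+3$. Since $\xi$ is tangent,
\[
0=\li\xi^{(n)},\g^{(n)}\ri=3u_1'-\frac{6n}{h}u_1'+\rho .\qedhere
\]
\end{proof}

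\begin{eg}\textbf{The KdV and Kaup--Kupershmidt flows on $\cm_{2,1}$}

Let $n=1$ and $q=u_1$. Linearizing \eqref{iso} and \eqref{u1} shows that every tangent flow
and its curvature evolution have the form
\[
\g_t=\varphi\g'-\varphi'\g,\qquad q_t=-\varphi'''+2q\varphi'+q'\varphi .
\]
Since $\g'''=2q\g'+q'\g$, the third flow of B-type has $\varphi=-q$, and $q$ solves the KdV
equation $q_t=q'''-3qq'$.

For the fifth flow of A-type, put $L=\p_x+J+u$ and give $\la^me_i$ the degree $3m+i-1$.
The vectors $P^me_1$, $m\in\mathbb Z$, have leading terms $J^me_1$, one in each degree. So
each vector is uniquely $f(P)e_1$ with $f$ a Laurent series in $z^{-1}$. In particular
$Le_1=e_2=\chi(P)e_1$ with $\chi=z+\sum_{i\ge1}\chi_iz^{-i}$, and $L$ acts on $f$ as
$\p_x+\chi$. The identity $L^3e_1=\la e_1+2qLe_1+q'e_1$ becomes
\[
\chi''+3\chi\chi'+\chi^3=z^3+2q\chi+q' .
\]
This gives $\chi_1=\frac23q$, $\chi_2=-\frac13q'$ and $\chi_3=\frac19q''$. Expanding
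$z^3(\chi'+\chi^2)$, we obtain
\[
\la(e_3+qe_1)=\la L^2e_1=P^5e_1+\tfrac43q\la e_1+\tfrac19(4q^2-q'')e_2+\low{0}.
\]
The coefficient of $\la^0e_2$ shows that $\varphi=\frac19(q''-4q^2)$. So the fifth flow of
A-type is
\[
\g_t=-\tfrac19(q'''-8qq')\g+\tfrac19(q''-4q^2)\g',
\]
and its curvature solves the Kaup--Kupershmidt equation
\[
q_t=-\tfrac19\bigl(q^{(5)}-10qq'''-25q'q''+20q^2q'\bigr).
\]
\end{eg}

\end{document}
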